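\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\f{\frac}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\d{{\delta}}
\def\e{{\varepsilon}}
\def\t{{\theta}}
\def\l{{\lambda}}
\def\CA{{\mathcal A}}
\def\CE{{\mathcal E}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\MM{{\mathbb M}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\hF{{}_2F_1}

\begin{document}

\title[The sharp exponent for integrals of Jacobi polynomials]
{The sharp exponent for positive integrals of Jacobi polynomials and positive definite truncated powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For real $\a\ge0$ and $\b>-\f12$, we prove that
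\[
 \int_0^t (t-\t)^\d P_n^{(\a-\f12,\b-\f12)}(\cos\t)\left(\sin\tfrac\t2\right)^{2\a}\left(\cos\tfrac\t2\right)^{2\b}d\t\ge0
\]
for all $n\in\NN_0$ and $t\in(0,\pi]$ if and only if $\d\ge\a+1+\max\{0,-\b\}$, and that the inequality is then strict unless $(\a,\b,\d)=(0,0,1)$. This proves a conjecture of Xu, including the Gegenbauer case conjectured by Beatson, zu Castell and Xu. It follows that, for $0<t<\pi$, the function $(t-\t)_+^\d$ is strictly positive definite on a compact two-point homogeneous space of dimension $d\ge2$ and diameter $\pi$ exactly when $\d\ge\f{d+1}2$. We also settle the case $t=\pi$, and show that scale mixtures of Euclid's hat supported in $[0,\pi]$ are strictly positive definite on all these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MM$ be a connected compact two-point homogeneous space of real dimension $d\ge2$, with its geodesic distance $\mathrm d$ scaled so that the diameter is $\pi$. A continuous function $f:[0,\pi]\to\RR$ is {\it positive definite} on $\MM$ if the matrix $[f(\mathrm d(x_i,x_j))]$ is nonnegative definite for every finite set of distinct points $x_i\in\MM$. It is {\it strictly positive definite} if these matrices are also nonsingular.

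Each space has two parameters, $\a=\f{d-1}2$ and the number $\b$ in the following table:
\[
\begin{array}{c|ccccc}
 \MM & \SS^d & \PP^d(\RR) & \PP^d(\CC) & \PP^d(\HH) & \PP^{16}(\mathrm{Cay})\\ \hline
 \b & \a & 0 & 1/2 & 3/2 & 7/2
\end{array}
\]
By the theorems of Schoenberg \cite{Sc} and Gangolli \cite{Ga}, $f$ is positive definite on $\MM$ if and only if
\begin{equation}\label{eq:series}
 f(\t)=\sum_{n=0}^\infty c_np_n(\cos\t),\qquad
 p_n(x):=\f{P_n^{(\a-\f12,\b-\f12)}(x)}{P_n^{(\a-\f12,\b-\f12)}(1)},
\end{equation}
with $c_n\ge0$ and $\sum c_n<\infty$. Here $P_n^{(a,b)}$ is the Jacobi polynomial. If every $c_n$ is positive, then $f$ is strictly positive definite \cite{XC,BM}.

Criteria of P\'olya type on the sphere \cite{BCX,Gn13} rest on the truncated power $(t-\t)_+^\d$. Its coefficients $c_n$ are positive multiples of
\begin{equation}\label{eq:F}
 F_n^{(\a,\b),\d}(t):=\int_0^t(t-\t)^\d P_n^{(\a-\f12,\b-\f12)}(\cos\t)\,w_{\a,\b}(\t)\,d\t,
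\end{equation}
where $w_{\a,\b}(\t):=(\sin\f\t2)^{2\a}(\cos\f\t2)^{2\b}$. These integrals are defined for all $\a,\b>-\f12$. The following statement was conjectured by Beatson, zu Castell and Xu \cite{BCX} for $\a=\b$, and by Xu \cite{Xu} for general non-integer $\a$ and $\b$.

\begin{conj}\label{conj}
Let $\a,\b>0$ and $\d\ge\a+1$. Then $F_n^{(\a,\b),\d}(t)>0$ for all $n\in\NN_0$ and $0<t\le\pi$.
\end{conj}

The main theorem of \cite{Xu} gives this positivity for $\a,\b\in\NN_0$, not both zero. Certain non-integer parameters, including those in the table, are treated there under the stronger condition $\d\ge\lceil\a\rceil+1$. Feng and Ge \cite{FG} reached the exponent $\f32$ on $\SS^2$ for small $t$. The closest result to ours is due to Lu \cite{Lu}, who obtained the exponent $\f{d+1}2$ on $\SS^d$ and $\PP^d(\RR)$ for all $d\ge2$ and $0<t\le\pi$. This corresponds to $2\a\in\NN$ and $\b\in\{0,\a\}$.

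For odd $d$, every radial positive definite function on $\RR^d$ supported in $[0,\pi]$ is positive definite on $\SS^d$ \cite{NM,FG,Lu}. Ge \cite{Ge} and Huang and Zhang \cite{HZ} showed that this transfer fails for every even $d$. Thus no general transfer of this kind can give Conjecture \ref{conj}.

In this paper we prove the conjecture for all real parameters and show that its exponent is sharp. We also find the sharp exponent for $\a\ge0$ and negative $\b$, which is larger than $\a+1$. The method is to write \eqref{eq:F} as an integral of the square of a Jacobi polynomial against a positive measure. Proving positivity by means of squares is an idea of Askey and Gasper \cite{AG,Gas75}. Its Euclidean counterpart here is the representation of the truncated power as a mixture of self-convolutions of balls; see Gneiting \cite{Gn99}.

Section 2 contains the statements and their consequences for positive definite functions. The proofs occupy Section 3, which ends with the one range of negative $\a$ in which we do not know the best exponent.

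\section{Main Results}

Throughout the paper, $\a,\b>-\f12$ and $\d>0$ are real numbers. Set
\[
 \d(\a,\b):=1+\max\{0,\a,\a-\b\},
\]
so that $\d(\a,\b)=\a+1$ when $\a,\b\ge0$.

\begin{thm}\label{thm:main}
\begin{enumerate}[\rm(i)]
\item If $\d\ge\d(\a,\b)$, then $F_n^{(\a,\b),\d}(t)\ge0$ for all $n\in\NN_0$ and $0<t\le\pi$. The inequality is strict unless $\d=1$ and $\a=\b\le0$. In particular, Conjecture \ref{conj} holds.
\item If $\a\ge\min\{0,\b\}$ and $\d<\d(\a,\b)$, then $F_n^{(\a,\b),\d}(t)<0$ for some $n\in\NN$ and some $t\in(0,\pi]$.
\end{enumerate}
\end{thm}

For $\a,\b\ge0$ the exponent cannot be lowered even at a single $t<\pi$. The endpoint $t=\pi$ behaves differently.

\begin{thm}\label{thm:fixed}
\begin{enumerate}[\rm(i)]
\item Let $\a,\b\ge0$ and $0<t<\pi$. Then $F_n^{(\a,\b),\d}(t)\ge0$ for all $n$ if and only if $\d\ge\a+1$.
\item Let $\a\ge\b$. Then $F_n^{(\a,\b),\d}(\pi)\ge0$ for all $n$ if and only if $\d\ge\a-\b+1$ or $\d$ is an even integer. In that case all these numbers are positive, unless $\a=\b$ and $\d=1$.
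\end{enumerate}
\end{thm}

For $\l>0$, the Gegenbauer polynomial $C_n^\l$ is a positive multiple of $P_n^{(\l-\f12,\l-\f12)}$. Hence the conjecture of \cite{BCX} holds for every real $\l>0$, together with its converse.

\begin{cor}
Let $\l>0$. The inequality
\[
 \int_0^t(t-\t)^\d C_n^\l(\cos\t)(\sin\t)^{2\l}\,d\t>0
\]
holds for all $n\in\NN_0$ and $0<t\le\pi$ if and only if $\d\ge\l+1$.
\end{cor}

The two theorems determine all positive definite truncated powers with $t\le\pi$ on the spaces $\MM$.

\begin{thm}\label{thm:spaces}
Let $\MM$ have dimension $d\ge2$, and let $\b$ be as in the table.
\begin{enumerate}[\rm(i)]
\item Let $0<t<\pi$. The function $(t-\t)_+^\d$ is strictly positive definite on $\MM$ if $\d\ge\f{d+1}2$, and is not positive definite otherwise.
\item The function $(\pi-\t)^\d$ is positive definite on $\MM$ if and only if $\d\ge\f{d+1}2-\b$ or $\d$ is an even integer. It is then strictly positive definite, unless $\MM$ is a sphere and $\d=1$.
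\end{enumerate}
\end{thm}

On $\SS^d$ and $\PP^d(\RR)$, the sufficiency of $\d\ge\f{d+1}2$ is Lu's theorem. On the complex and quaternionic projective spaces and the Cayley plane, part (i) lowers the exponent $\f d2+1$ of \cite{Xu} to its optimal value.

The method also gives a criterion of P\'olya type. For $\a\ge0$, let
\[
 h_{\a,t}(\t):=\int_{\t/t}^1(1-r^2)^\a\,dr\quad(0\le\t\le t),\qquad h_{\a,t}(\t):=0\quad(\t>t).
\]
For $\a=\f{d-1}2$ this is {\it Euclid's hat} \cite{Gn99}. Up to a constant factor, it is the volume common to two balls of diameter $t$ in $\RR^d$ whose centers are at distance $\t$.

\begin{thm}\label{thm:hat}
Let $\mu$ be a nonzero finite positive measure on $(0,\pi]$. Then
\[
 f(\t)=\int_{(0,\pi]}h_{\f{d-1}2,t}(\t)\,d\mu(t)
\]
is strictly positive definite on every space $\MM$ of dimension $d\ge2$.
\end{thm}

For this class of functions, therefore, the transfer from $\RR^d$ to $\SS^d$ holds in even dimensions too.

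\section{Jacobi integrals as integrals of squares}

We begin with two reductions. For continuous $f$ on $[0,\pi]$, write
\[
 \widehat f_n^{\,\a,\b}:=\int_0^\pi f(\t)P_n^{(\a-\f12,\b-\f12)}(\cos\t)\,w_{\a,\b}(\t)\,d\t.
\]
As in \cite{Xu}, the contiguous relation \cite[(4.5.4)]{Sz} gives
\begin{equation}\label{eq:shift}
 (2n+\a+\b+1)\widehat f_n^{\,\a,\b+1}=(n+\b+\tfrac12)\widehat f_n^{\,\a,\b}+(n+1)\widehat f_{n+1}^{\,\a,\b}.
\end{equation}
So positivity of all the coefficients passes from $\b$ to $\b+1$.

Our functions $f$ are nonnegative and nonzero, so $\widehat f_0^{\,\a,\b}>0$. Fix $n\ge1$ and put
\[
 R(x):=\f{P_{n-1}^{(\a+\f12,\b+\f12)}(x)}{P_{n-1}^{(\a+\f12,\b+\f12)}(1)}
 =\sum_{j=0}^{n-1}e_j\Bigl(\f{1-x}2\Bigr)^j,\qquad
 e_j:=\f{(1-n)_j(n+\a+\b+1)_j}{j!\,(\a+\f32)_j}.
\]
By Rodrigues' formula, $\f1nP_{n-1}^{(\a+\f12,\b+\f12)}(\cos\t)\,w_{\a+\f12,\b+\f12}(\t)$ is a primitive of $P_n^{(\a-\f12,\b-\f12)}(\cos\t)\,w_{\a,\b}(\t)$, and it vanishes at $0$ and $\pi$. If $f$ is absolutely continuous, integration by parts and the substitution $u=\cos\f\t2$ give
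\begin{equation}\label{eq:parts}
 \widehat f_n^{\,\a,\b}=\f2nP_{n-1}^{(\a+\f12,\b+\f12)}(1)\int_0^1g(u)H(u)\,du,\qquad g(\cos\tfrac\t2):=-f'(\t),
\end{equation}
where
\[
 H(u):=(1-u^2)^\a u^{2\b+1}R(2u^2-1).
\]

We connect $H$ with $R^2$ through an intermediate function $\chi$. {\it From here through Proposition \ref{prop:basic} we assume that $\b<\a+1$.} With $z=1-v^2$, define
\[
 \chi(v):=\sum_{j=0}^{n-1}e_j\chi_{\a+j}(v),\qquad
 \chi_p(v):=\f{\Gamma(p+1)\,z^{p-\b}}{\Gamma(p-\b+1)}\,\hF\bigl(p+1,-\b-\tfrac12;p-\b+1;z\bigr).
\]
The lower parameter exceeds the sum of the upper ones by $\f12$, so the series converge absolutely for $0\le z\le1$. Hence $\chi$ is continuous on $[0,1)$ and $\chi(v)=O((1-v)^{\a-\b})$. In particular, $\chi$ is integrable.

We also use the fractional integrals
\[
 \CE_\nu g(v):=\f{2v}{\Gamma(\nu)}\int_0^v(v^2-u^2)^{\nu-1}g(u)\,du\quad(\nu>0),\qquad \CE_0g:=g.
\]
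By the beta integral,
\begin{equation}\label{eq:power}
 \CE_\nu[u^q](v)=\f{\Gamma(\f{q+1}2)}{\Gamma(\f{q+1}2+\nu)}\,v^{q+2\nu},\qquad q>-1.
\end{equation}

\begin{lem}\label{lem:dual}
Let $g$ and $G$ be nonnegative integrable functions on $(0,1)$ that are bounded near $1$. Suppose that $G=\CE_\b g$ if $\b\ge0$, and that $g=\CE_{-\b}G$ almost everywhere if $\b<0$. Then
\[
 \int_0^1g(u)H(u)\,du=\int_0^1G(v)\chi(v)\,dv.
\]
\end{lem}

\begin{proof}
The adjoint of $\CE_\nu$ is
\[
 I^\nu\phi(u)=\f1{\Gamma(\nu)}\int_u^1(v^2-u^2)^{\nu-1}\phi(v)\,2v\,dv.
\]
This is the Riemann--Liouville integral in the variable $z$, and it maps $z^q/\Gamma(q+1)$ to $z^{q+\nu}/\Gamma(q+\nu+1)$. In this variable, $H=\sum_je_jz^{\a+j}(1-z)^{\b+\f12}$. Expanding in powers of $z$ and integrating term by term, we obtain $H=I^\b\chi$ if $\b>0$, $H=\chi$ if $\b=0$, and $\chi=I^{-\b}H$ if $\b<0$. Since $gH$ and $G\chi$ are integrable, Fubini's theorem gives the result.
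\end{proof}

The next identity is the source of all the positivity below. It is a form of the diagonal case of the product formula for Jacobi polynomials \cite{Gas71}, with the kernel split into two fractional integrals. Koornwinder \cite{Ko} used a splitting of this kind for the Abel transform. We give a direct proof, which covers the parameters we need.

\begin{lem}\label{lem:square}
For $0\le s<1$,
\begin{equation}\label{eq:square}
 \int_s^1(v-s)^{\a+\b}(1+v)^{\b-\a}\chi(v)\,dv=Q(s),
\end{equation}
where
\[
 Q(s):=\f{\Gamma(\a+1)\Gamma(\a+\b+1)}{2^{2\b+1}\Gamma(2\a+2)}(1-s)^{2\a+1}(1+s)^{2\b+1}R(s)^2.
\]
\end{lem}

\begin{proof}
By continuity we may assume $s>0$. Put $\xi=\f{1-s}{1+s}\in(0,1)$ and
\[
 a=\tfrac{\a+\b}2+1,\qquad b=\tfrac{\a-\b+1}2,\qquad x=a+n-1.
\]
Then $R(s)=\hF(a-x,a+x;a+b;\f\xi{1+\xi})$. Pfaff's transformation gives, for either choice of sign,
\[
 R(s)=(1+\xi)^{a\pm x}\,\hF(a\pm x,b\pm x;a+b;-\xi).
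\]
The generating function of the Wilson polynomials with parameters $(a,b,a,b)$ \cite[Section 9.1]{KLS} states that
\begin{multline*}
 \hF(a+x,b+x;a+b;-\xi)\,\hF(a-x,b-x;a+b;-\xi)\\
 =\sum_{k=0}^\infty\f{(2a)_k(-\xi)^k}{k!}\sum_{j=0}^k
 \f{(-k)_j(k+2a+2b-1)_j(a-x)_j(a+x)_j}{j!\,(a+b)_j^2\,(2a)_j}.
\end{multline*}
Here $a+b=\a+\f32$, and only the terms with $j\le n-1$ are nonzero. We set $k=j+l$ and use
\[
 (2\a+2+j+l)_j=\f{4^j(\a+1)_j(\a+\f32)_j}{(2\a+2)_j}\cdot\f{(2\a+2+2j)_l}{(2\a+2+j)_l}
\]
to obtain
\begin{multline}\label{eq:Rsquare}
 (1+\xi)^{-\a-\b-2}R(s)^2\\
 =\sum_{j=0}^{n-1}e_j\f{(\a+1)_j(4\xi)^j}{(2\a+2)_j}\,\hF(2\a+2j+2,\a+\b+j+2;2\a+j+2;-\xi).
\end{multline}

Now let $\eta=\f{1-v}{1+v}$, so that $z=4\eta/(1+\eta)^2$. We apply the quadratic transformation \cite[Theorem 3.1.1]{AAR}
\[
 \hF(A,B;A-B+1;-\eta)=(1+\eta)^{-A}\,\hF\bigl(\tfrac A2,\tfrac{A+1}2-B;A-B+1;z\bigr)
\]
with $A=2p+2$ and $B=p+\b+2$. For $0<\eta<1$ it gives
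\[
 \f{\chi_p(v)}{(1+\eta)^{2\b+2}}=\f{\Gamma(p+1)(4\eta)^{p-\b}}{\Gamma(p-\b+1)}\,\hF(2p+2,p+\b+2;p-\b+1;-\eta).
\]
Integrating term by term,
\begin{multline*}
 \int_0^\xi\f{(\xi-\eta)^{\a+\b}}{\Gamma(\a+\b+1)}\f{\chi_p(v)\,d\eta}{(1+\eta)^{2\b+2}}\\
 =\f{4^{p-\b}\Gamma(p+1)}{\Gamma(p+\a+2)}\,\xi^{p+\a+1}\,\hF(2p+2,p+\b+2;p+\a+2;-\xi).
\end{multline*}
Take $p=\a+j$, multiply by $e_j$ and sum over $j$. By \eqref{eq:Rsquare},
\[
 \int_0^\xi\f{(\xi-\eta)^{\a+\b}}{\Gamma(\a+\b+1)}\f{\chi(v)\,d\eta}{(1+\eta)^{2\b+2}}
 =\f{4^{\a-\b}\Gamma(\a+1)}{\Gamma(2\a+2)}\,\f{\xi^{2\a+1}R(s)^2}{(1+\xi)^{\a+\b+2}}.
\]
This is \eqref{eq:square}, because $\xi-\eta=\f{2(v-s)}{(1+s)(1+v)}$, $1+\eta=\f2{1+v}$ and $d\eta=-\f{2\,dv}{(1+v)^2}$.
\end{proof}

We next describe factors that can be inserted in \eqref{eq:square} without changing its sign. For $0\le s<v<1$, put
\[
 y_s(v):=\f{v-s}{1+v},\qquad \omega(v):=\f{v-s}{v+\rho},
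 \quad\text{where }\rho:=\begin{cases}0,&s>0,\\ 1,&s=0.\end{cases}
\]
Let $\CA_s$ be the set of bounded functions on $(s,1)$ that are countable sums $\sum_ka_k\omega^{\kappa_k}$ with $a_k\ge0$ and $\kappa_k\ge0$. These functions are nondecreasing. The set is closed under products, and under series whose sum is bounded.

\begin{lem}\label{lem:cone}
Let $0\le s<1$. For every $p\ge0$, the set $\CA_s$ contains
\[
 \Bigl(\f{v-s}v\Bigr)^p,\qquad\Bigl(\f v{1+v}\Bigr)^p,\qquad y_s^p,\qquad(1+v)^p.
\]
If $A\in\CA_s$ is not constant, then
\[
 L_s(A):=\int_s^1(v-s)^{\a+\b}(1+v)^{\b-\a}A(v)\chi(v)\,dv>0.
\]
\end{lem}

\begin{proof}
For $s=0$ the four functions are $1$, $\omega^p$, $\omega^p$ and $(1-\omega)^{-p}$. For $s>0$ the first is $\omega^p$, and the third is the product of the first two. Since $v=s/(1-\omega)$, the second and fourth are covered by
\[
 \f v{1+v}=\f s{1+s-\omega},\qquad
 \log(1+v)=\log(1+s)+\sum_{k=1}^\infty\bigl(1-(1+s)^{-k}\bigr)\f{\omega^k}k.
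\]

For $\kappa>0$, a fractional linear substitution in the beta integral gives
\[
 (v-s)^{\a+\b}\omega(v)^\kappa=\int_s^v(v-r)^{\a+\b}m_\kappa(r)\,dr,
\]
where
\[
 m_\kappa(r)=\f{(s+\rho)^{\a+\b+1}(r-s)^{\kappa-1}}{B(\a+\b+1,\kappa)\,(r+\rho)^{\a+\b+\kappa+1}}>0.
\]
The function $(v-s)^{\a+\b}|\chi(v)|$ is integrable on $(s,1)$. Hence Fubini's theorem and Lemma \ref{lem:square} give $L_s(\omega^\kappa)=\int_s^1Q(r)m_\kappa(r)\,dr>0$. Also $L_s(1)=Q(s)\ge0$. By dominated convergence, $L_s$ can be applied to $A$ term by term, and the result follows.
\end{proof}

\begin{prop}\label{prop:basic}
Let $\b<\a+1$ and $0\le s<1$.
\begin{enumerate}[\rm(a)]
\item Suppose that $0\le\b<1$ and $\g\ge\max\{0,\a\}$. Then
\[
 \int_s^1y_s(u)^\g H(u)\,du>0,
\]
unless $\b=0$ and $\g=\a$. In that case the integral equals $Q(s)$.
\item Suppose that $\g\ge\max\{0,\a-\b\}$, and that $\b<0$ or $s=0$. Then
\[
 \int_s^1(u-s)^\g H(u)\,du>0,
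\]
unless $s=\g=0$ and $\a=\b$. In that case the integral is a positive multiple of $Q(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\b=0$, then $\chi=H$ and the integral is $L_s(y_s^{\g-\a})$, so Lemmas \ref{lem:square} and \ref{lem:cone} apply.

Let $0<\b<1$, and let $g=y_s^\g$ on $(s,1)$ and $g=0$ elsewhere. For $v>s$, the substitution $u=v-\tau(v-s)$ gives
\[
 \CE_\b g(v)=\f{(2v)^\b(v-s)^\b}{\Gamma(\b)}\,y_s(v)^\g J(v),
\]
where
\[
 J(v)=\int_0^1\tau^{\b-1}(1-\tau)^\g\Bigl(1-\tau\f{v-s}{2v}\Bigr)^{\b-1}\bigl(1-\tau y_s(v)\bigr)^{-\g}d\tau.
\]
Since $\b<1$ and $\g\ge0$, the binomial series of the last two factors have nonnegative coefficients. Both $\f{v-s}{2v}$ and $y_s$ belong to $\CA_s$ and are at most $\f12$. Hence $J\in\CA_s$. By Lemma \ref{lem:dual}, the integral in (a) equals $L_s(A)$ with
\[
 A(v)=\f{2^\b}{\Gamma(\b)}\Bigl(\f v{1+v}\Bigr)^\b y_s(v)^{\g-\a}J(v).
\]
This function belongs to $\CA_s$ and is strictly increasing, so $L_s(A)>0$.

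(b) For $0\le r<1$, put
\[
 T(r):=\int_r^1(v-r)^{\g+2\b}\chi(v)\,dv=L_r\bigl((1+v)^\g y_r^{\g-\a+\b}\bigr).
\]
By Lemma \ref{lem:cone}, $T(r)>0$ unless $\g=0$ and $\a=\b$, in which case $T(r)=Q(r)$. If $s=0$, then \eqref{eq:power} and Lemma \ref{lem:dual} show, for either sign of $\b$, that
\[
 \int_0^1u^\g H(u)\,du=\f{\Gamma(\f{\g+1}2)}{\Gamma(\f{\g+1}2+\b)}\,T(0).
\]

It remains to treat $s>0$ and $\b=-\e$ with $0<\e<\f12$. For $r,v>s$ define
\[
 K(r,s):=\f1r\Bigl(\f sr\Bigr)^{\g-2\e+2}\Bigl(1-\f{s^2}{r^2}\Bigr)^{\e-1},\qquad
 G_s(v):=\int_s^v(v-r)^{\g-2\e}K(r,s)\,dr,
\]
and let $G_s(v)=0$ for $v\le s$. Note that $G_s(v)=O((v-s)^{\g-\e})$ on $(s,1)$. We claim that, for almost every $u>s$,
\begin{equation}\label{eq:negative}
 \CE_\e G_s(u)=c\,(u-s)^\g,\qquad c=\f{2^{2\e-1}\Gamma(\e)\Gamma(\g-2\e+1)}{\Gamma(\g+1)}.
\end{equation}
Let $k\in\NN_0$ and $q=k+\g+2$. Integrating successively in $s$, $r$ and $v$, we find
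\begin{align*}
 \int_0^1s^k\,\CE_\e G_s(1)\,ds
 &=\f{\Gamma(\e)\Gamma(\f{q+1}2-\e)}{2\,\Gamma(\f{q+1}2)}\cdot
   \f{k!\,\Gamma(\g-2\e+1)}{\Gamma(q-2\e)}\cdot\f{\Gamma(\f q2-\e)}{\Gamma(\f q2)}\\
 &=c\,\f{k!\,\Gamma(\g+1)}{\Gamma(q)}=c\int_0^1s^k(1-s)^\g\,ds,
\end{align*}
where the second equality is the duplication formula. An integrable function on $(0,1)$ is determined by its moments, so $\CE_\e G_s(1)=c(1-s)^\g$ for almost every $s$. Since $\CE_\e G_s(u)$ is homogeneous of degree $\g$ in $(u,s)$, the claim follows for every $s>0$.

By \eqref{eq:negative}, Lemma \ref{lem:dual} and Fubini's theorem,
\[
 c\int_s^1(u-s)^\g H(u)\,du=\int_s^1K(r,s)T(r)\,dr.
\]
This is positive, because $T\ge0$ and $T$ has at most finitely many zeros.
\end{proof}

The functions that we need are series with nonnegative coefficients in the functions of Proposition \ref{prop:basic}.

\begin{lem}\label{lem:expand}
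Let $\g>0$ and $0<\t<t\le\pi$, and put $s=\cos\f t2$ and $u=\cos\f\t2$. Then
\[
 (t-\t)^\g=\sum_{k=0}^\infty a_k(u-s)^{\g+k}=\sum_{k=0}^\infty a_k'\,y_s(u)^{\g+k},\qquad
 (t^2-\t^2)^\g=\sum_{k=0}^\infty b_k\,y_s(u)^{\g+k}.
\]
The coefficients are nonnegative and independent of $\t$, and $a_0$, $a_0'$, $a_1'$, $b_0$, $b_1$ are positive.
\end{lem}

\begin{proof}
We have $t-\t=2(u-s)\phi(u)$, where
\[
 \phi(u)=\f{\arcsin u-\arcsin s}{u-s}=\int_0^1\bigl(1-(s+\tau(u-s))^2\bigr)^{-1/2}d\tau.
\]
In the plane cut along $(-\infty,-1]$ and $[1,\infty)$, the function $\phi$ is analytic with positive real part. Its logarithm is continuous up to each side of the cuts and is $O(\log|u|)$ at infinity. For $x>1$ we have $\arcsin(\pm x+i0)=\pm\f\pi2+i\operatorname{arccosh}x$, so that
\[
 \arg\phi(\pm x+i0)=\pm\psi_\pm(x),\qquad
 \psi_\pm(x)=\arctan\f{\operatorname{arccosh}x}{\f\pi2\mp\arcsin s}.
\]
Deform the contour in Cauchy's formula onto the cuts. For $k\ge1$, the coefficient of $(u-s)^k$ in $\log\phi$ is then
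\[
 \f1\pi\int_1^\infty\left[\f{\psi_+(x)}{(x-s)^{k+1}}+(-1)^k\f{\psi_-(x)}{(x+s)^{k+1}}\right]dx.
\]
This is nonnegative, since $s\ge0$ and $\psi_+\ge\psi_-\ge0$. Therefore $\phi^\g=\exp(\g\log\phi)$ has nonnegative Taylor coefficients at $s$, and its series converges for $|u-s|<1-s$. This is the first expansion. The second follows by substituting $u-s=(1+s)y_s/(1-y_s)$.

For the third, let $\mathcal P$ be the class of functions that are analytic on $\CC\setminus[1,\infty)$, real on $(-\infty,1)$, and have nonnegative imaginary part in the upper half-plane. By the Nevanlinna representation, each $\Phi\in\mathcal P$ has the form
\begin{equation}\label{eq:pick}
 \Phi(y)=\Phi(0)+y\int_{[0,1]}\f{d\nu(x)}{1-xy}
\end{equation}
with a finite positive measure $\nu$. So its Taylor coefficients of positive order at $0$ are nonnegative.

The function $\arccos^2u$ is analytic off $(-\infty,-1]$ and real on $(-1,\infty)$. If $\operatorname{Im}u>0$, then $\arccos u$ lies in the fourth quadrant. Hence
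\[
 \Phi(y):=t^2-4\arccos^2\f{s+y}{1-y}
\]
belongs to $\mathcal P$, with $\Phi(0)=0$ and $\Phi(y_s(u))=t^2-\t^2$. By \eqref{eq:pick}, $\log(\Phi(y)/y)$ also belongs to $\mathcal P$. Thus $(\Phi(y)/y)^\g=\sum b_ky^k$ for $|y|<1$, with $b_k\ge0$ and $b_0>0$. Since $\Phi$ is not linear, $\nu$ is not concentrated at $0$, and so $b_1>0$.
\end{proof}

We can now prove the positive assertions.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $n\ge1$, $\g=\d-1\ge\max\{0,\a,\a-\b\}$ and $s=\cos\f t2$. Write $F_n=F_n^{(\a,\b),\d}(t)$. By \eqref{eq:parts}, $F_n$ is a positive multiple of
\begin{equation}\label{eq:reduced}
 \int_s^1(t-\t)^\g H(u)\,du,\qquad u=\cos\tfrac\t2.
\end{equation}
The series in Lemma \ref{lem:expand} have nonnegative terms and bounded sums, so they can be integrated against $H$ term by term. For $\g=0$ we replace them by the single term $1$.

Suppose first that $\b<1+\min\{0,\a\}$. If $\b<0$, we use the first expansion and Proposition \ref{prop:basic}(b). If $\b\ge0$, we use the second expansion and Proposition \ref{prop:basic}(a). In both cases every term is nonnegative. When $\b=0$ and $\g=\a>0$, the term with $k=1$ is positive. Otherwise the term with $k=0$ is positive, except possibly when $\g=0$ and $\a=\b\le0$. In that case $F_n=0$ only if $P_{n-1}^{(\a+\f12,\b+\f12)}(s)=0$. This proves (i) for these $\b$. Since consecutive Jacobi polynomials have no common zero, it also shows that $F_n$ and $F_{n+1}$ never both vanish.

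Now let $\b\ge1+\min\{0,\a\}$. Write $\b=\b_0+k$ with $k\in\NN$ and $0\le\b_0-\min\{0,\a\}<1$. Then $\d(\a,\b_0)=\d(\a,\b)=1+\max\{0,\a\}$, so the first case applies to $(\a,\b_0)$. Applying \eqref{eq:shift} $k$ times gives $F_n>0$ for all $n$.
\end{proof}

For the remaining assertions we use the de la Vall\'ee Poussin means at $\t=0$,
\[
 V_m(f):=\int_0^\pi f(\t)\,w_{\a,\b+m}(\t)\,d\t\Big/\int_0^\pi w_{\a,\b+m}(\t)\,d\t,\qquad m\in\NN.
\]
With $p_n$ as in \eqref{eq:series}, Rodrigues' formula and the beta integral give
\begin{equation}\label{eq:vp}
 \ell_{m,n}:=V_m\bigl(p_n(\cos\t)\bigr)=\prod_{j=0}^{n-1}\f{m-j}{m+j+\a+\b+1}.
\end{equation}
These numbers vanish for $m<n$, are positive for $m\ge n$, and increase to $1$ as $m\to\infty$.

Let $f$ be continuous, with orthogonal expansion $\sum c_np_n(\cos\t)$, and suppose that all $c_n\ge0$. Since $(\cos\f\t2)^{2m}$ is a polynomial in $\cos\t$, we have $V_m(f)=\sum_nc_n\ell_{m,n}$. Also $V_m(f)\to f(0)$. By monotone convergence,
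\begin{equation}\label{eq:sum}
 \sum_{n=0}^\infty c_n=f(0),\qquad f(0)-V_m(f)=\sum_{n=0}^\infty c_n(1-\ell_{m,n}).
\end{equation}

Necessity follows from the principle that nonnegative coefficients force smoothness away from the origin; compare Ziegel \cite{Z} for spheres.

\begin{prop}\label{prop:nec}
Let $0<t\le\pi$, and suppose that $F_n^{(\a,\b),\d}(t)\ge0$ for all $n$. If $t<\pi$, then $\d\ge\a+1$. If $t=\pi$ and $\d$ is not an even integer, then $\d\ge\a-\b+1$.
\end{prop}

\begin{proof}
Let $f(\t)=(t-\t)_+^\d$. Since $|f(0)-f(\t)|\le C\sin\f\t2$,
\[
 f(0)-V_m(f)\le C\,\f{B(\a+1,m+\b+\f12)}{B(\a+\f12,m+\b+\f12)}=O(m^{-1/2}).
\]
For $n\ge N\ge2$ and $m=N^2$, we have $\ell_{m,n}\le\prod_{j<N}(1-j/m)\le e^{-1/4}$. Thus \eqref{eq:sum} gives $\sum_{n\ge N}c_n=O(N^{-1})$. Summing over dyadic blocks,
\begin{equation}\label{eq:tails}
 \sum_{1\le n\le N}c_nn^q=O(N^{q-1})\quad(q>1),\qquad
 \sum_{n>N}c_nn^q=O(N^{q-1})\quad(q<1).
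\end{equation}

By \cite[Theorem 7.32.2]{Sz}, $P_n^{(a,b)}(\cos\t)$ is $O(n^a)$ for $0\le\t\le1/n$ and is $O(n^{-1/2}\t^{-a-1/2})$ for $1/n\le\t\le\pi/2$. We combine this with the symmetry and differentiation formulas for Jacobi polynomials. For fixed $k$ we obtain
\begin{align}
 p_n^{(k)}(x)&=O(n^{k-\a})&&\text{on compact subsets of }(-1,1),\ k\ge0,\label{eq:est1}\\
 p_n^{(k)}(x)&=O(n^{2k+\b-\a})&&\text{for }-1\le x\le0,\ k\ge1,\label{eq:est2}\\
 p_n(x)&=O\bigl(n^{-\a}(1+x)^{-\b/2}\bigr)&&\text{for }-1+n^{-2}\le x\le0.\label{eq:est3}
\end{align}
By \eqref{eq:tails} and \eqref{eq:est1}, $\sum c_np_n(x)$ converges locally uniformly in $(-1,1)$. Its sum is its limit in the weighted $L^2$ space, namely $\tilde f(x):=f(\arccos x)$.

Fix an integer $k>|\a|+|\b|+1$, and let $\Delta_h^k$ be the $k$-th forward difference with a small step $h>0$.

Let $t<\pi$ and $x_h=\cos t-(k-1)h$. Since $\tilde f$ vanishes on $[-1,\cos t]$, we have $\Delta_h^k\tilde f(x_h)=\tilde f(\cos t+h)\ge h^\d$. On the other hand, \eqref{eq:est1} and \eqref{eq:tails} give
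\[
 |\Delta_h^k\tilde f(x_h)|\le Ch^k\sum_{1\le n\le1/h}c_nn^{k-\a}+C\sum_{n>1/h}c_nn^{-\a}=O(h^{\a+1}).
\]
Hence $\d\ge\a+1$.

Let $t=\pi$. Then $\tilde f(x)=(2(1+x))^{\d/2}(1+O(1+x))$, so that
\[
 \Delta_h^k\tilde f(-1+h)=(2h)^{\d/2}\bigl(D+O(h)\bigr),
\]
where $D$ is the $k$-th difference of $x^{\d/2}$ at $x=1$ with step $1$. If $\d/2$ is not an integer, then $D\ne0$ by the mean value theorem. With $N=h^{-1/2}$, the estimates \eqref{eq:est2}, \eqref{eq:est3} and \eqref{eq:tails} give
\[
 |\Delta_h^k\tilde f(-1+h)|\le Ch^k\sum_{1\le n\le N}c_nn^{2k+\b-\a}+Ch^{-\b/2}\sum_{n>N}c_nn^{-\a}
 =O\bigl(h^{(\a-\b+1)/2}\bigr).
\]
Hence $\d\ge\a-\b+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose that $F_n^{(\a,\b),\d}(t)\ge0$ for all $n$ and $t$. The same then holds for every $\d'>\d$, because
\[
 F_n^{(\a,\b),\d'}(t)=\f1{B(\d+1,\d'-\d)}\int_0^t(t-\tau)^{\d'-\d-1}F_n^{(\a,\b),\d}(\tau)\,d\tau.
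\]
We apply Proposition \ref{prop:nec} and let $\d'$ decrease to $\d$ through non-integers. This gives
\begin{equation}\label{eq:lower}
 \d\ge1+\max\{\a,\a-\b\}.
\end{equation}
If $\a\ge\min\{0,\b\}$, the right-hand side equals $\d(\a,\b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Necessity in both parts is Proposition \ref{prop:nec}. Sufficiency in (i) is Theorem \ref{thm:main}(i).

Let $t=\pi$, $\a\ge\b$ and $\g=\d-1\ge\a-\b$. We insert the first expansion of Lemma \ref{lem:expand} in \eqref{eq:reduced}, with $s=0$. By Proposition \ref{prop:basic}(b), the result is nonnegative, and it is positive unless $\g=0$ and $\a=\b$.

If $\d$ is an even integer, then $(\pi-\t)^\d=(2\arcsin u)^\d$ is a series in the powers $u^{2m}=(\cos\f\t2)^{2m}$, $m\ge\d/2$. The series has positive coefficients and converges uniformly. Hence $F_n^{(\a,\b),\d}(\pi)>0$ by \eqref{eq:vp}.
\end{proof}

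\begin{proof}[Proof of Theorems \ref{thm:spaces} and \ref{thm:hat}]
The parameters of $\MM$ satisfy $\a\ge\b\ge0$ and $\a>0$, so $|p_n|\le1$ on $[-1,1]$. If $f$ is continuous and has nonnegative coefficients, then \eqref{eq:sum} shows that \eqref{eq:series} holds with uniform convergence. Thus a continuous $f$ is positive definite exactly when all $\widehat f_n^{\,\a,\b}$ are nonnegative, and it is strictly positive definite when all are positive. Theorem \ref{thm:spaces} now follows from Theorems \ref{thm:main} and \ref{thm:fixed}.

For Theorem \ref{thm:hat}, note that $-h_{\a,t}'(\t)=t^{-2\a-1}(t^2-\t^2)_+^\a$. If $0\le\b<1$, all coefficients of $h_{\a,t}$ are positive, by \eqref{eq:parts}, the third expansion of Lemma \ref{lem:expand} and Proposition \ref{prop:basic}(a). By \eqref{eq:shift} this extends to all $\b\ge0$. The mixture $f$ is continuous by dominated convergence, and its coefficients are positive by Fubini's theorem.
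\end{proof}

We close with the range $-\f12<\a<\min\{0,\b\}$, which contains no case of Conjecture \ref{conj} and corresponds to no space $\MM$. Here every $\d\ge1$ is admissible by Theorem \ref{thm:main}(i), but we have not determined the least admissible exponent.

That exponent is strictly larger than $\a+1$. Indeed, suppose that $F_n^{(\a,\b),\d}(t)\ge0$ for all $n$ and $t$. Put $t=x/n$ and let $n\to\infty$. The Mehler--Heine formula \cite[Theorem 8.1.1]{Sz} gives
\[
 \int_0^x(x-r)^\d r^{\a+\f12}J_{\a-\f12}(r)\,dr\ge0,\qquad x>0,
\]
where $J_\nu$ is the Bessel function. The Laplace transform of this integral is a positive multiple of $p^{-\d}(1+p^2)^{-\a-1}$, which must therefore be completely monotone. By a theorem of Moak \cite{Mo}, $p^{-c}(1+p^2)^{-c}$ is not completely monotone for $0<c<1$. So $\d=\a+1$ fails whenever $\a<0$. Together with \eqref{eq:lower} and Theorem \ref{thm:main}(i), this shows that $F_n^{(\a,\b),\a+1}(t)\ge0$ for all $n$ and $t$ if and only if $\a\ge0$ and $\b\ge0$.

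\end{document}
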